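\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{defn}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Linear Optimization using Comparison Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be a known family of subsets of $n$ elements whose real weights are hidden. An oracle tells us which of two members of $\cF$ is lighter. Cohen-Addad et al.\ proved that $O(n\log^2 n\cdot\log|\cF|)$ such queries find a lightest member, for every family $\cF$. We make two contributions:
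\begin{enumerate}[noitemsep,topsep=2pt]
\item We prove their theorem from one counting lemma and linearity of expectation. We sort a random sample, keep each set that could be moved to the front of the sorted list, and double the sampling rate. Whether a set is kept is independent of whether it was sampled. This replaces both the sieving lemma and the analysis of the number of rounds.
\item The same counting lemma shows that a single scan through $\cF$, in a suitable fixed order, solves the problem deterministically with $O(n\log n\cdot\log|\cF|)$ queries.
\end{enumerate}
\end{abstract}

\section{Introduction}

Consider a ground set $U$ of size $n$, a known family $\cF\subseteq 2^U$ of \emph{feasible sets}, and hidden weights $w^*\in\RR^U$. The weight of a set is $w^*(S)=\sum_{e\in S}w^*_e$. A \emph{comparison query} names two feasible sets $S,T$ and learns the sign of $w^*(S)-w^*(T)$. Cohen-Addad et al.~\cite{CDG26} showed that $\widetilde O(n^2)$ queries always suffice to find a feasible set of minimum weight, if computation is free. Their proof goes through a notion of independence for cones, a greedy basis for it, and an auxiliary random process that tracks this basis. This note is about the following question:
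\begin{quote}
How little machinery is needed to show that \emph{every} set family can be optimized with few comparisons?
\end{quote}

\subsection{Our Results}

\subsubsection{A Short Proof of the Query Bound}

Our main contribution is a simpler proof of the following theorem. As with the algorithm in~\cite{CDG26}, the output is always correct and the number of queries is bounded in expectation.

\begin{restatable}[Boolean Linear Optimization, {\cite[Theorem 1.1]{CDG26}}]{theorem}{BLO}
\label{thm:main}
Let $|U|=n$ and $\cF\subseteq 2^U$. A randomized algorithm finds, for every $w^*\in\RR^U$, a minimum-weight member of $\cF$ with an expected $O(n\log^2 n\cdot\log|\cF|)$ comparison queries.
\end{restatable}

Here is the argument in outline. After sorting a sample, call a set a \emph{contender} if moving it to the front of the list gives an order that some weight vector could produce. A count of subset sums shows that at most $k=O(n\log n)$ \emph{sampled} sets are contenders. Being a contender is independent of being sampled. So if we keep only the contenders and sample them at twice the previous rate, the new sample has expected size at most $2k$. We start at rate about $1/|\cF|$. After $\lceil\log|\cF|\rceil$ doublings the rate is $1$, and the sample contains the optimum.

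Table~\ref{tab:steps} compares the two proofs. The outline of sampling, sorting and discarding is inherited from earlier work, and so is the idea of counting subset sums (see Section~\ref{sec:related}). The savings come from the elimination test and the sampling schedule.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lp{6.3cm}p{5.2cm}}
\toprule
\textbf{Step} & \textbf{Proof in~\cite{CDG26}} & \textbf{This Proof}\\
\midrule
Structure & Envelopes, conic independence, conic dimension, subset sums & Subset sums\\
Progress & Basic subsequences, a modified algorithm, deferred decisions & Independence of two events\\
Termination & Random number of rounds, each halving the candidates in expectation & Fixed schedule ending at rate $1$\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:steps}
\end{table}

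\subsubsection{A Deterministic Algorithm}

With a further page of work, the counting lemma removes the randomness and one logarithmic factor. This result is not needed for Theorem~\ref{thm:main}.

\begin{restatable}[Deterministic Optimization]{theorem}{DET}
\label{thm:det}
Let $|U|=n$ and $\cF\subseteq 2^U$. A deterministic algorithm finds, for every $w^*\in\RR^U$, a minimum-weight member of $\cF$ with $O(n\log n\cdot\log|\cF|)$ comparison queries.
\end{restatable}

Both theorems concern queries only, and we make no claim about running time.

\paragraph{Organization.}
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:det} proves Theorem~\ref{thm:det}. Appendix~\ref{app:general} recovers the version for general point sets, \cite[Theorem 1.2]{CDG26}.

\subsection{Related Work}
\label{sec:related}

\textbf{Comparison Oracles:}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{CDG26}. Zilberstein et al.~\cite{ZAS26} reproduce its sieving analysis in their work on preference elicitation. They also prune points that cannot beat the incumbent under any consistent weight vector. That rule is close to our test, but their query bound rests on the original sieve. Fox and Woodruff~\cite{FW26} give a polynomial-time comparison algorithm for symmetric submodular minimization, and hence for weighted minimum cut.

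\medskip\noindent
\textbf{Inference Dimension:}
The method of~\cite{CDG26} comes from work of Kane, Lovett, Moran and Zhang~\cite{KLMZ17} on active classification. Counting subset sums of consecutive differences is their idea, and our Lemma~\ref{lem:few} is a dual form of their pigeonhole argument. They then use symmetrization, with an extra test point, to show that a sample tuned to the inference dimension resolves a constant fraction of the points, and they boost this guarantee. Our independence step has the same leave-one-out principle behind it, but needs no extra point, halving statement or boosting.

For point location, Kane, Lovett and Moran~\cite{KLM19} derandomize this method by double sampling, and save a logarithm with Fredman's sorting algorithm~\cite{Fre76}. It is remarked in~\cite{CDG26} that their derandomization carries over to optimization. The bound in Theorem~\ref{thm:det} is therefore to be expected, and our contribution there is the short route to it.

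\medskip\noindent
\textbf{Random Sampling:}
Identity~\eqref{eq:indep} below is an independent-coin form of the sampling lemma of G\"artner and Welzl~\cite{GW01}; see also Chan~\cite{Cha98}. Geometrically increasing sampling rates are standard in computational geometry~\cite{Mul94}. The scan in Section~\ref{sec:det} is in the spirit of selective sampling~\cite{CAL94} and active ranking~\cite{JN11}, and we analyze it by a counting form of backwards analysis~\cite{Sei93}.

\section{Linear Optimization by Doubling the Sampling Rate}
\label{sec:main}

Let $\cP\subseteq\{0,1\}^n$ consist of the indicator vectors of the feasible sets, and let $N=|\cP|$. We assume $n,N\ge2$, and take logarithms to base $2$.

When the oracle reports a tie, we declare the lexicographically smaller point to be lighter. The resulting answers are exactly those for $w^*+(\eps,\eps^2,\dots,\eps^n)$ with $\eps>0$ small enough, and the minimizer of this vector also minimizes $w^*$. We may thus assume that the points of $\cP$ have distinct weights. Let $x^*$ be the lightest.

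\subsection{Contenders}

\begin{defn}
A list of points $(y_1,\dots,y_r)$ is \emph{plausible} if $\ip{w,y_1}<\dots<\ip{w,y_r}$ for some $w\in\RR^n$. A point $x\in\cP$ is a \emph{contender} for a set $Y\subseteq\cP$ if the list consisting of $x$, followed by the points of $Y\setminus\{x\}$ in increasing order of true weight, is plausible. We write $C(Y)$ for the set of contenders.
\end{defn}

Once $Y$ is sorted, computing $C(Y)$ takes no further queries. Two properties are immediate:
\begin{enumerate}[label=(\alph*),nosep]
\item $x^*\in C(Y)$ for every $Y$, as witnessed by $w=w^*$.
\item Whether $x\in C(Y)$ depends on $Y$ only through $Y\setminus\{x\}$.
\end{enumerate}
The only other fact we need is the following lemma, which we prove in Section~\ref{sec:few}.

\begin{restatable}[Few Contenders]{lemma}{Few}
\label{lem:few}
Let $k=2n\lceil\log 2n\rceil$. Then $|Y\cap C(Y)|\le k$ for every $Y\subseteq\cP$.
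\end{restatable}

\subsection{The Algorithm}

\begin{algorithm}[H]
\caption{Doubling Algorithm}
\label{alg:double}
\DontPrintSemicolon
$\cP_0\gets\cP$ and $L\gets\lceil\log N\rceil$\;
\For{$j=0,1,\dots,L$}{
  form $Y_j$ by picking each point of $\cP_j$ independently with probability $p_j=2^{j-L}$\;
  sort $Y_j$ using the oracle\;
  $\cP_{j+1}\gets\cP_j\cap C(Y_j)$\;
}
\Return the lightest point of $Y_L$\;
\end{algorithm}

\BLO*

\begin{proof}
By (a), $x^*$ is never discarded. Since $p_L=1$, we have $x^*\in Y_L$, so the output is correct.

Condition on $\cP_j$ and take $x\in\cP_j$. The event $x\in Y_j$ is decided by the coin of $x$. By (b), the event $x\in\cP_{j+1}$ is decided by the other coins. The two events are therefore independent. Summing over $x$ and averaging over $\cP_j$ gives
\begin{equation}
\label{eq:indep}
p_j\,\EE|\cP_{j+1}|=\EE|Y_j\cap\cP_{j+1}|.
\end{equation}
The right side is at most $k$ by Lemma~\ref{lem:few}. Hence, for every $j<L$,
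\[
\EE|Y_{j+1}|=2p_j\,\EE|\cP_{j+1}|\le 2k.
\]
Also $\EE|Y_0|\le1$, so the expected total size of the samples is at most $3kL$.

By Markov's inequality, the total is at most $M=6kL$ with probability at least $1/2$. If a sample would take the total above $M$, we start the algorithm afresh instead of sorting it. There are at most two attempts in expectation, and with merge sort each uses $O(M\log M)$ queries. Since $L\le n$, we have $\log M=O(\log n)$, and so $M\log M=O(n\log^2n\cdot\log N)$.
\end{proof}

\subsection{Proof of the Few Contenders Lemma}
\label{sec:few}

\Few*

\begin{proof}
Suppose that $Y\cap C(Y)$ contains $k+1$ points $z_0,\dots,z_k$, listed by increasing true weight. Put $g_i=z_i-z_{i-1}$, and let $A_i$ be the set of subset sums of $g_1,\dots,g_i$. Thus $A_0=\{0\}$ and $A_i=A_{i-1}\cup(A_{i-1}+g_i)$.

Fix $1\le i\le k$. Since $z_i$ is a contender, some $w$ satisfies
\begin{equation}
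\label{eq:witness}
\ip{w,z_i}<\ip{w,z_0}<\dots<\ip{w,z_{i-1}}.
\end{equation}
This $w$ is positive on each of $g_1,\dots,g_{i-1}$, so every $a\in A_{i-1}$ has
\[
\ip{w,a}\ge0
\qquad\text{and}\qquad
\ip{w,a+g_i}\le\ip{w,g_1+\dots+g_i}=\ip{w,z_i-z_0}<0.
\]
Hence $A_{i-1}$ and $A_{i-1}+g_i$ are disjoint. This holds for every $i$, so $|A_k|=2^k$.

On the other hand, the subset sums of $k$ numbers from $\{-1,0,1\}$ are integers in an interval of length at most $k$. Applying this to each coordinate gives $|A_k|\le(k+1)^n$. This is a contradiction, because $2^{k/n}\ge4n^2>2n^2+1\ge k+1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Deterministic Optimization by a Single Scan}
\label{sec:det}

We now dispense with rounds, and handle each contender as soon as we meet it.

\subsection{The Algorithm}

\begin{algorithm}[H]
\caption{Single Scan Algorithm}
\label{alg:scan}
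\DontPrintSemicolon
$Y\gets\emptyset$\;
\For{each $x\in\cP$, following a given enumeration of $\cP$}{
  \lIf{$x\in C(Y)$}{use the oracle to insert $x$ into the sorted list $Y$}
}
\Return the lightest point of $Y$\;
\end{algorithm}

\medskip
By (a), $x^*$ is inserted when its turn comes, so the output is correct for every enumeration.

Call a point \emph{open} if it lies in $C(Y)\setminus Y$. A sublist of a plausible list is plausible, so $C(Y)$ can only shrink as $Y$ grows. Thus the set of open points only shrinks, and a point that has been scanned is never open again. If the enumeration is uniformly random, then given the part scanned so far, the next point inserted is uniform among the open points.

\begin{lemma}[Halving]
\label{lem:halve}
Fix $w^*$, let $m=11k$, and let the enumeration be uniformly random. Condition on a scanned prefix that leaves $c\ge1$ open points. The probability that $m$ further insertions take place and leave more than $c/2$ points open is at most $2^{-m}$.
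\end{lemma}

\begin{proof}
We count the possible sequences $(x_1,\dots,x_m)$ of inserted points, working backwards. There are at most $\binom cm$ choices for the set $\{x_1,\dots,x_m\}$. Each $x_t$ is a contender for $\{x_1,\dots,x_t\}$, so given that set, Lemma~\ref{lem:few} leaves at most $k$ choices for $x_t$. Taking $t=m,m-1,\dots,1$, we get at most $\binom cm k^m\le(eck/m)^m$ sequences. A sequence that leaves more than $c/2$ points open occurs with probability at most $(2/c)^m$. The total is at most $(2ek/m)^m\le2^{-m}$.
\end{proof}

We also need a standard count of orderings. The proof imitates Chow's argument for threshold functions~\cite{Cho61}.

\begin{lemma}[Few Orderings]
\label{lem:orders}
At most $N^{2n}$ orderings of $\cP$ are plausible.
\end{lemma}

\begin{proof}
Map an ordering $(y_1,\dots,y_N)$ to the vector $\sum_i i\,y_i\in\{0,\dots,N^2-1\}^n$. If $w$ strictly increases along an ordering, then by the rearrangement inequality that ordering is the unique maximizer of $\ip{w,\sum_i i\,y_i}$. So the map is injective on plausible orderings.
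\end{proof}

\subsection{Query Complexity}

For the insertions we follow Fredman~\cite{Fre76} and use weighted binary search. We rely on a theorem of Gilbert and Moore~\cite{GM59}: for positive $q_1,\dots,q_r$ with sum $1$, there is a binary tree with leaves $1,\dots,r$ from left to right in which leaf $i$ has depth at most $2+\log(1/q_i)$.

\DET*

\begin{proof}
We first find one enumeration that causes few insertions for every $w^*$. Let $h=\lfloor\log N\rfloor+1$. Fix $w^*$, take a random enumeration, and cut the insertions into consecutive blocks of $m$. Call a block \emph{slow} if it is completed and more than half of the points open at its start are still open at its end. By Lemma~\ref{lem:halve}, each block is slow with probability at most $2^{-m}$, whatever happened before it.

Since $N<2^h$, no point is open after $h$ completed blocks that are not slow. So if there are more than $2hm$ insertions, at least $h$ of the first $2h$ blocks are slow. This has probability at most
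\[
\binom{2h}{h}2^{-mh}\le2^{-(m-2)h}<N^{-(m-2)}\le N^{-2n}.
\]
The run depends on $w^*$ only through the ordering it induces on $\cP$. By Lemma~\ref{lem:orders} and a union bound, some enumeration causes at most $2hm$ insertions for every $w^*$. We find it by exhaustive search, without queries, and run Algorithm~\ref{alg:scan} on it.

It remains to implement the insertions. Let $\cV$ be the set of plausible orderings of $\cP$ that agree with the sorted list $Y$; it contains the true ordering. To insert $x$, split $\cV$ into nonempty classes $\cV_1,\dots,\cV_r$, from left to right, according to the slot of $Y$ in which they place $x$. Take the Gilbert--Moore tree for $q_i=|\cV_i|/|\cV|$. At each branching node, some point of $Y$ separates the slots of the left subtree from those of the right, and comparing $x$ with it tells us which way to go. We reach the true class $\cV_i$ within $2+\log|\cV|-\log|\cV_i|$ queries, and $\cV_i$ becomes the new $\cV$. The logarithms telescope, so the total number of queries is at most
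\[
4hm+2n\log N=O(n\log n\cdot\log N).\qedhere
\]
\end{proof}

\appendix

\section{General Point Sets}
\label{app:general}

Let $\cP\subseteq\RR^d$ have $N\ge2$ points. Its \emph{conic dimension}~\cite{CDG26} is the greatest length $\kappa$ of a sequence $z_0,z_1,\dots$ in $\cP$ in which no $z_i-z_0$ with $i\ge1$ is a nonnegative combination of the earlier differences $z_1-z_0,\dots,z_{i-1}-z_{i-2}$.

\begin{theorem}[General Linear Optimization, {\cite[Theorem 1.2]{CDG26}}]
A hidden linear function can be minimized over $\cP$ with an expected $O(\kappa\log\kappa\cdot\log N)$ comparisons.
\end{theorem}

\begin{proof}
Break ties and define contenders as in Section~\ref{sec:main}. List the points of $Y\cap C(Y)$ as $z_0,z_1,\dots$ by increasing true weight. The vector $w$ in~\eqref{eq:witness} is negative on $z_i-z_0$ and positive on the earlier differences. Hence $|Y\cap C(Y)|\le\kappa$.

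While the current set $Q$ has more than $2\kappa$ points, run one round of Algorithm~\ref{alg:double} at rate $2\kappa/|Q|$. Then sort what remains, which includes $x^*$. By~\eqref{eq:indep}, a round leaves at most $|Q|/2$ points in expectation. So round $t\ge0$ is run with probability at most $\min(1,N2^{-t})$, and the expected number of rounds is $O(\log N)$.

Given the past, the sample size $s$ of a round is binomial with mean $2\kappa$, so $\EE s^2\le4\kappa^2+2\kappa$. Since $s\log s\le s\log(2\kappa)+s^2/(2\kappa)$, each round costs $O(\kappa\log\kappa)$ queries in expectation, as does the final sort.
\end{proof}

\end{document}
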